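\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\mathrm{div}}
\begin{document}

\title{The Naked Sector of Gravitational Collapse without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study thick shells of matter and gravitational radiation which fall from past null infinity onto a flat region. No symmetry or self-similarity is assumed, and the matter is restricted only by the dominant energy condition. Let $M(v)$ be the Bondi energy which has entered by advanced time $v$. Using the spacetime Penrose inequality, we show that where advanced Bondi coordinates are regular, the area radius of every outgoing wave front obeys $dR/dv\geq\frac12-M/R$. Thus no space-time delays outgoing light more than the Vaidya space-time with the same $M$. We deduce that a singularity at the vertex of the flat region, from which a tube of trapped surfaces issues, is globally naked whenever its Vaidya counterpart is, the total mass being finite. For finite or infinite mass it is globally naked whenever $M(v)\leq v/16$, and this constant is optimal. In spherical symmetry we give an elementary version in terms of Cauchy data, which needs neither the tube nor the Penrose inequality.
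\end{abstract}

\section{Introduction and summary}

Cosmic censorship concerns the question of which data lead to singularities that can be seen from far away. One may approach it by fixing a matter model and studying its solutions. Alternatively, one may leave the matter unspecified and ask what follows from energy conditions alone. This paper takes the second route.

Our starting point is the work of Nolan \cite{nolan} on the line element
\[ -2F(x)dv^2+2dvdr+r^2(d\vartheta^2+\sin^2\vartheta\, d\varphi^2),\qquad x=v/r,\]
attached to a flat region along $v=0$. Assuming the strong and dominant energy conditions, he showed that the naked and the censored solutions both contain open sets. He also showed that all sufficiently small data lead to a naked singularity, whatever the matter. Besides the dominant energy condition, this result rests on four assumptions: spherical symmetry, self-similarity, the absence of pure outgoing radiation, and the strong energy condition. The removal of the third was left as an open problem.

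The simplest member of this class is the Vaidya solution with mass function $\lambda v$, whose singularity is visible exactly when $\lambda\leq1/16$ \cite{hwe,kuroda}. Wheeler \cite{wheeler} proved that globally naked singularities are generic, in a natural topology, among Vaidya space-times. Visibility criteria for generalised Vaidya metrics are given in \cite{mgm}. Nolan and Waters \cite{nw} admitted outgoing radiation in spherical homothetic collapse, characterised the Cauchy horizon as a root of a metric function, and studied its stability. All of this work is spherically symmetric. For specific field equations, particular naked singularities have been constructed \cite{christo,ghj,rsr}, and the stability of some has been analysed \cite{christo,zheng}. Without symmetry there are sufficient conditions on the influx for trapped surfaces to form \cite{christo-bh,an-luk}. We know of no earlier condition on the influx which forces visibility for arbitrary matter without symmetry.

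We remove all four assumptions and find the sharp threshold. The terms in the following statement are defined in Section 2.

\medskip\noindent{\bf Theorem.} {\em Consider an influx space-time with mass function $M$ which contains a trapped tube issuing from the vertex $O$ of the flat region. Then $O$ is globally naked in each of the following cases:
\begin{enumerate}
\item $M(v)\leq v/16$ for all $v>0$;
\item $M$ is smooth, non-decreasing and bounded, and $O$ is globally naked in the Vaidya space-time with mass function $M$.
\end{enumerate}
The constant $1/16$ cannot be increased.}
\medskip

In ordinary units, hiding such a singularity requires a mean incoming power greater than $c^5/16G$ over some initial interval of advanced time.

The model is set up in Section 2. In Section 3 we turn the dominant energy condition into a lower bound for the total outgoing expansion of a surface. This uses one deep external result, the spacetime Penrose inequality of the recent preprint \cite{penrose-ineq}, which we quote. Section 4 contains the comparison with the Vaidya space-time and the construction of light rays leaving $O$ (Propositions 4--6). Sharpness and stability are treated in Section 5, where the proof of the Theorem is completed. Section 6 deals with spherical Cauchy data and does not depend on \cite{penrose-ineq}. It extends the small data result of \cite{nolan} to collapse with outgoing radiation. Section 7 discusses the limits of the results. We set $G=c=1$ and close proofs with $\bullet$.

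\section{The model}

Let $q$ be the unit round metric on $S^2$, $d\Omega$ its area form and $\av{\cdot}$ the average over $S^2$. Space-time is flat to the past of an ingoing cone ${\cal N}=\{v=0\}$, whose vertex $O$ is $v=r=0$. To the future of ${\cal N}$ we use advanced Bondi--Sachs coordinates \cite{bondi}:
\begin{equation}\label{metric}
g=-2Fe^{2\psi}dv^2+2e^\psi dvdr+r^2h_{AB}(d\omega^A-U^Adv)(d\omega^B-U^Bdv).
\end{equation}
Here $\det h=\det q$, and all coefficients depend on $(v,r,\omega)$. The null vector $\ell=\nabla v=e^{-\psi}\partial_r$ is past directed.

We call (\ref{metric}) an {\em influx space-time} if the following conditions hold.
\begin{itemize}
\item[(A)] The metric is smooth on a relatively open set ${\cal E}\subset[0,\infty)\times(0,\infty)\times S^2$. This set contains ${\cal N}$ and meets each line of constant $(v,\omega)$ in an interval extending to $r=\infty$.
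\item[(B)] The dominant energy condition holds: the Einstein tensor satisfies $G(X,Y)\geq0$ for all future causal $X,Y$.
\item[(C)] As $r\to\infty$, the quantities $h-q$, $\psi$, $rU$, $r^2\partial_rU$ and $1-2F$ are $O(1/r)$, together with their angular derivatives, locally uniformly in $v$. The Bondi energy
\[ M(v)=\lim_{r\to\infty}\frac r2\av{1-2F}\]
exists and is continuous, with $M(0)=0$.
\end{itemize}
We call $M$ the mass function. It includes the energy of incoming gravitational waves. The Vaidya space-time has $h=q$, $U=0$, $\psi=0$ and $F=\frac12-M(v)/r$.

A curve parametrised by $v$ is causal if and only if
\begin{equation}\label{lag}
\dot r\leq{\cal L}(v,r,\omega,\dot\omega):=Fe^\psi-\tfrac12r^2e^{-\psi}|\dot\omega-U|_h^2 .
\end{equation}
For a covector $p$ on $S^2$, put
\begin{equation}\label{ham}
{\cal H}(v,r,\omega,p):=\max_Y\{{\cal L}(v,r,\omega,Y)-p(Y)\}=Fe^\psi-p(U)+\frac{e^\psi}{2r^2}|p|_h^2 .
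\end{equation}
The normal $d(r-\rho)$ of a graph $r=\rho(v,\omega)$ has squared length $2e^{-\psi}({\cal H}-\partial_v\rho)$. Here ${\cal H}$ is evaluated at $r=\rho$ and $p=D\rho$, the angular differential of $\rho$. We define a {\em front} to be a locally Lipschitz graph in ${\cal E}$, over (an interval)$\times S^2$, such that
\begin{equation}\label{front}
\partial_v\rho\geq{\cal H}(v,\rho,\omega,D\rho)\quad\mbox{almost everywhere.}
\end{equation}
Spacelike and null graphs are fronts, and creases are allowed.

A {\em section} is a graph $S=\{v=v_0,\ r=\rho(\omega)\}$ in ${\cal E}$. Its area form is $\rho^2d\Omega$, so its area radius is $R=\av{\rho^2}^{1/2}$. If $S$ is smooth, let $k$ be its outgoing null normal with $k(v)=1$, and let $\theta$ be the expansion of $k$. The outgoing null hypersurface through $S$ satisfies (\ref{front}) with equality. Computing the rate of change of area along it in two ways gives
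\begin{equation}\label{Q}
\frac1{4\pi}\int_S\theta\,dA=Q[\rho]:=\av{2\rho\,{\cal H}(v_0,\rho,\omega,D\rho)} .
\end{equation}
Only first derivatives of $\rho$ occur in $Q$. This is what will allow us to follow outgoing light through its caustics.

The ingoing expansion of a section is negative, so the section is weakly trapped when $\theta\leq0$. A {\em trapped tube issuing from $O$} is a smooth spacelike hypersurface
\[ {\cal T}=\{r=b(v,\omega),\ v>0\}\subset{\cal E}\]
whose sections have $\theta\leq0$, and for which $b\to0$ uniformly as $v\to0$. It may be a spacelike apparent horizon, or it may lie inside the trapped region. In a Vaidya space-time with $M>0$ for $v>0$, we can take $b=M(v)$.

Such a tube makes $O$ singular, in the sense that its sections cannot converge to a point of any $C^2$ extension. Near such a point there would be a function with positive definite Hessian which decreases along future causal curves. Its restriction to a closed weakly trapped surface would have positive Laplacian, which is impossible.

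A null geodesic {\em leaves $O$} if $v\to0$ and $r\to0$ along it in the past. We call $O$ {\em globally naked} if null geodesics leaving $O$ reach arbitrarily large values of $r$. (This includes the exactly self-similar Vaidya solution with $\lambda=1/16$. That solution is counted as locally naked in \cite{nolan}, because its escaping ray generates the event horizon.)

\section{Consequences of the energy condition}

For an initial data set $(\bar g,K)$, write
\[ 2\mu=\mathrm{Scal}+(\mathrm{tr}K)^2-|K|^2,\qquad \Pi=K-(\mathrm{tr}K)\bar g,\qquad J=\dv\,\Pi .\]
For a surface with unit normal $\nu$ pointing towards infinity, let $H$ be its mean curvature, $P$ the trace of $K$ over the surface, and $\alpha$ the tangential part of $K(\nu,\cdot)$. We use the following special case of the three-dimensional theorem of \cite{penrose-ineq}.

\medskip\noindent{\bf Spacetime Penrose inequality.} {\em Let $(\bar g,K)$ be smooth, complete data on a connected oriented 3-manifold with non-empty compact boundary and one Euclidean end. In terms of the Euclidean radius $s$, suppose that $\bar g-\delta=O(s^{-1})$ and $K=O(s^{-2})$, with the corresponding decay of all derivatives. Suppose that $\mu\geq|J|$, that $\mu$ is integrable, and that $H+P\leq0$ on the boundary. Then the ADM energy satisfies
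\begin{equation}\label{PI}
E\geq\sqrt{A_{\min}/16\pi},
\end{equation}
where $A_{\min}$ is the infimum of the areas of smooth closed surfaces enclosing the boundary, parts lying in the boundary being counted.}
\medskip

We need a version of this for sections of a null hypersurface on which $\theta$ may have either sign (Proposition 3). It is an auxiliary result, and the ideas behind it have a long history. Trapping a surface by adding a null shell is due to Penrose \cite{penrose}. Bounds of this kind for the Bondi energy were studied in \cite{lv,tafel}, and the flat case is treated in \cite{wan-wang}. A reduction from hyperboloidal to asymptotically flat ends is given in \cite{cks}. We derive the form we need in full. The first two steps are variants of corner smoothing \cite{miao} and of quasi-spherical extension \cite{bartnik}.

\begin{prop}
Let inner $(-)$ and outer $(+)$ data satisfy $\mu>|J|$ up to a common compact boundary $\Sigma$. Suppose that they induce the same metric $\gamma$ and the same $P$ and $\alpha$ on $\Sigma$, and that $H_->H_+$. Then they can be joined into smooth data with $\mu>|J|$, by inserting an arbitrarily thin collar and changing the metrics near $\Sigma$ by an arbitrarily small amount in $C^0$.
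\end{prop}

{\bf Proof:} Use Gaussian coordinates on both sides, and let $\chi_\pm$ be the second fundamental forms of $\Sigma$. On $[0,d]\times\Sigma$ take the metric $dt^2+\gamma(t)$ and the tensor $K(t)$, where
\[ \gamma(t)=\gamma+2t\chi_-+\frac{t^2}{d}(\chi_+-\chi_-),\qquad K(t)=K_-+\frac td(K_+-K_-).\]
The only terms in the constraints which could be of order $1/d$ are $-\partial_tH$ in $\mu$, and $\partial_tP$ and $\partial_t\alpha$ in $J$. Hence $\mu=(H_--H_+)/d+O(1)$ and $J=O(1)$, so that $\mu>|J|$ for small $d$.

Add the tensor $\gamma(d)-\gamma=O(d)$ to the outer metric, multiplied by a fixed cut-off equal to 1 near $\Sigma$. For small $d$ this preserves $\mu>|J|$. The three pieces now form piecewise smooth data with $\bar g\in C^{1,1}$ and $K\in C^{0,1}$.

The constraints are affine in $(\partial^2\bar g,\partial K)$, with coefficients continuous in $(\bar g,\partial\bar g,K)$, and the cone $\mu>|J|$ is convex. Mollifying in $t$ near the two junctions, on a small enough scale, therefore preserves the strict inequality $\bullet$

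\begin{prop}
Let $(h,H,P,\alpha)$ be smooth boundary data on $S^2$ with $\det h=\det q$. Suppose that $h-q$, $H-2$, $P$ and $\alpha$ are $O(\eta)$ in $C^{10}$. For small $\eta$ there are data on $[1,\infty)\times S^2$ with $\mu>|J|$, with the decay and integrability required for (\ref{PI}), and with $\bar g\geq\frac12(ds^2+s^2q)$. On the boundary they induce $h$, $P$, $\alpha$ and a mean curvature smaller than $H$. Their energy is
\[ E=\tfrac12\left(1-\tfrac14\av{H^2}\right)+O(\eta^{3/2}).\]
\end{prop}

{\bf Proof:} Let $\zeta(s)$ equal 1 near $s=1$ and 0 for $s\geq2$. The metrics $h_s=q\exp(\zeta(s)\log(q^{-1}h))$ all have area form $d\Omega$. Let $\kappa_s$ be their Gauss curvature. For $\bar g=u^2ds^2+s^2h_s$, the spheres have mean curvature $2/(su)$, and
\begin{equation}\label{scal}
\frac{s^2}{2}\mathrm{Scal}=\kappa_s-\frac{\Delta_{h_s}u}{u}-\frac1{u^2}+\frac{2s\,\partial_su}{u^3}-\frac{s^2|\partial_sh_s|^2}{8u^2}.
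\end{equation}
Take $u=1+W/s$, where
\[ 2\partial_sW-\frac1s\Delta_qW=1-\kappa_s+\frac{\eta^{3/2}}{s^2},\qquad W|_{s=1}=\frac2H-1+\eta^{3/2}.\]
The boundary mean curvature $2/u$ is then less than $H$.

In the variable $\log s$ this is the heat equation on the round sphere, with an integrable source of size $O(\eta)$. Commuting with rotations and applying the maximum principle shows that $W$, $s\partial_sW$ and their first two angular derivatives are $O(\eta)$. As $s\to\infty$, $W$ converges smoothly to a constant, which is the ADM energy. Since $\av{\kappa_s}=1$ by the Gauss--Bonnet theorem, this constant is $\av{2/H-1}+\frac32\eta^{3/2}$. This agrees with the stated value of $E$. Substitution in (\ref{scal}) gives
\[ \tfrac12\mathrm{Scal}=\eta^{3/2}s^{-4}+O(\eta^2s^{-4}).\]

Define $K$ through
\[ \Pi=-\frac{P+(1-1/s)\,\dv_q\alpha}{s^2}\,u^2ds^2+\frac{u}{s^2}\,(ds\otimes\alpha+\alpha\otimes ds).\]
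This has the required boundary values. For the flat metric, a tensor $-p\,ds^2+ds\otimes\beta+\beta\otimes ds$ is divergence free when $\partial_s(s^2p)=\dv_q\beta$ and $\partial_s(s^2\beta)=0$. Our $\Pi$, with $u$ replaced by 1, satisfies both equations. Hence $|J|=O(\eta^2s^{-4})$. Also $|K|^2=O(\eta^2s^{-4})$, so $\mu=\eta^{3/2}s^{-4}+O(\eta^2s^{-4})>|J|$ $\bullet$

\begin{prop}
In an influx space-time, every Lipschitz section at advanced time $v_0>0$ satisfies
\begin{equation}\label{section}
Q[\rho]\geq R-2M(v_0).
\end{equation}
\end{prop}

{\bf Proof:} A Lipschitz function $\rho$ is a uniform limit of smooth functions whose gradients converge in $L^2$, and both sides of (\ref{section}) pass to such limits. So let the section $S$ be smooth. Fix a small $\epsilon>0$ and then a large radius $L$. Let $C$ be the compact null segment $\{v=v_0,\ \rho\leq r\leq L\}$.

{\em Step 1: trapping $S$.} Put $\sigma(\omega)=\rho^2\theta+\epsilon$ and
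\[ g_1=g+\frac{\sigma e^\psi}{r}\,dv^2 .\]
This has the form (\ref{metric}), with $2rF_1e^\psi=2rFe^\psi-\sigma$. The outgoing normal of $S$ becomes $k-(\sigma/2r)\partial_r$, and its expansion is $\theta-\sigma/\rho^2<0$. By (\ref{Q}), the Bondi energy at $v_0$ becomes
\begin{equation}\label{M1}
M_1=M(v_0)+\tfrac12(Q[\rho]+\epsilon).
\end{equation}

Let $k_0=\partial_v+U+Fe^\psi\partial_r$ be the outgoing normal of the coordinate spheres. By the Bondi--Sachs hypersurface equations \cite{bondi}, $G(\ell,\ell)$ and $G(\ell,\partial_A)$ do not involve $F$, while $G(\ell,k_0)$ involves $F$ only through $\partial_r(2rFe^\psi)$. So $G(\ell,\cdot)$ has the same components for $g$ and $g_1$ in their respective frames $(\ell,k_0,\partial_A)$. These frames have the same scalar products. Therefore $G_1(-\ell,Y)\geq0$ for all future $g_1$-causal $Y$, whatever the sign of $\sigma$.

{\em Step 2: making the energy condition strict near $C$.} For $g_2=e^{2\phi}g_1$ we have
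\[ G_2=G_1-2\nabla^2\phi+2d\phi\otimes d\phi+(2\Box\phi+|d\phi|^2)g_1 .\]
Choose a constant $B$ so large that $z=r+Bv$ has spacelike gradient on $C$. Take
\[ \phi=-\delta e^{\Lambda z}-\Lambda'(v-v_0)^2 .\]
On $C$ this gives
\[ G_2=G_1+2\delta e^{\Lambda z}\left[\Lambda^2(dz^2-|dz|^2g_1)+O(\Lambda)\right]+O_\Lambda(\delta^2)+4\Lambda'dv^2 .\]
Let $\top$ denote orthogonal projection onto the timelike hyperplane $\ker dz$. Then
\[ (dz^2-|dz|^2g_1)(X,Y)=-|dz|^2g_1(X^\top,Y^\top).\]
This is positive for $X=-\ell$ and any non-zero future causal $Y$, because $dz(\ell)\neq0$ makes $\ell^\top$ timelike. So for large $\Lambda$, and then all small $\delta>0$, we have $G_2(-\ell,Y)>0$ on $C$, independently of $\Lambda'$.

The pairs of future causal directions $(X,Y)$ over $C$ form a compact set. On it, $dv(X)dv(Y)$ is non-negative and vanishes only if $X$ or $Y$ is parallel to $\ell$. Taking $\Lambda'$ large therefore makes $G_2(X,Y)>0$ for all such pairs. By continuity the same holds in a neighbourhood of $C$. The first jet of $g_2$ on $C$ does not depend on $\Lambda'$, and it tends smoothly to that of $g_1$ as $\delta\to0$. In particular $S$ stays trapped.

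{\em Step 3: tilting $C$.} Let $\zeta(r)$ be non-increasing, equal to 1 for $r\leq\max\rho$ and equal to 0 for $r\geq\max\rho+1$. Let $\beta$ be a smooth function which vanishes on $(-\infty,-1]$, with $0\leq\beta'\leq1$ and $\beta'(0)=1$. For small $\tau>0$, consider the hypersurface $\Sigma_\tau$ given on $\rho\leq r\leq L$ by
\[ v=v_0+f,\qquad f=\tau\,(r-\zeta(r)\rho(\omega))+\tau\,\beta\!\left(\frac{r-L}{\tau}\right).\]
Its inner boundary is $S$. Since $f=O(\tau)$, it lies in the neighbourhood found in Step 2.

Let $X$ be a tangent vector with $dv(X)=\xi$ and angular part $Y$. Then
\[ g_1(X,X)=2e^\psi\left(\frac1{\partial_rf}-F_1e^\psi\right)\xi^2+\frac{2e^\psi\tau\zeta}{\partial_rf}\,\xi\,D\rho(Y)+r^2|Y-\xi U|_h^2 .\]
For $r\leq L-\tau$, the coefficient of $\xi^2$ is positive and of order $1/\tau$, while the cross terms have bounded coefficients. For $r\geq L-\tau$, the first coefficient is at least $\frac12$, while $\zeta=0$ and $r|U|_h=O(1/L)$. So for large $L$ and small $\delta,\tau$, the hypersurface $\Sigma_\tau$ is spacelike, its data satisfy $\mu>|J|$, and
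\begin{equation}\label{lower}
g_2(X,X)\geq(1-\epsilon)r^2|Y|_h^2 .
\end{equation}

{\em Step 4: the outer boundary.} This is a coordinate sphere on which $\phi$ is constant. As $\tau\to0$ and then $\delta\to0$, its boundary data converge smoothly to those of the sphere $(v_0,L)$ in $g_1$, with normals
\[ \nu=\frac{k_0+c\ell}{\sqrt{2c}},\qquad n=\frac{k_0-c\ell}{\sqrt{2c}},\qquad c=e^\psi(1-F_1e^\psi)=\tfrac12+O(1/L).\]
The expansions of $k_0$ and $\ell$ there are $\theta_k=2F_1e^\psi/L+\dv_qU$ and $\theta_\ell=2e^{-\psi}/L$. The limiting data are
\[ H=\frac{\theta_k+c\theta_\ell}{\sqrt{2c}},\qquad P=\frac{\theta_k-c\theta_\ell}{\sqrt{2c}},\]
\[ \alpha=\tfrac12\left(D\psi+L^2e^{-\psi}h(\partial_rU,\cdot)-D\log c\right).\]
By (C), the quantities $h-q$, $LH-2$, $LP$ and $\alpha$ are $O(1/L)$ in $C^{10}$. Since $H^2-P^2=2\theta_k\theta_\ell$ and $\av{\dv_qU}=0$,
\[ \tfrac14L^2\av{H^2}=\av{2F_1+Le^{-\psi}\dv_qU}+O(L^{-2})=1-\frac{2M_1}{L}+o(1/L).\]

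Rescale lengths by $(e^\phi L)^{-1}$, with $\phi$ evaluated on the outer boundary. Choose $\delta$ and then $\tau$ so small that the rescaled boundary data, and the factor $e^\phi$, are within $L^{-2}$ of their limits. Apply Proposition 2 with $\eta=1/L$, join the two pieces by Proposition 1, and undo the scaling. The result is an asymptotically flat data set with $\mu>|J|$ and trapped boundary $S$. Its energy is $M_1+o(1)$ as $L\to\infty$.

{\em Step 5: enclosing area.} The angular projection onto $S^2$ is Lipschitz on the joined manifold, and has degree one on every enclosing surface. The pull-back of $\rho(\omega)^2d\Omega$ therefore has integral $4\pi R^2$ over each such surface. This form has norm at most $(1-2\epsilon)^{-1}$. On $\Sigma_\tau$ that follows from (\ref{lower}), $r\geq\rho$ and $\det h=\det q$, provided the change made in Proposition 1 is small enough. On the collar and the end the norm is $O(L^{-2})$.

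Hence $A_{\min}\geq(1-2\epsilon)4\pi R^2$, and (\ref{PI}) gives $2M_1+o(1)\geq\sqrt{1-2\epsilon}\,R$. Now use (\ref{M1}), let $L\to\infty$, and then let $\epsilon\to0$ $\bullet$

\section{Global structure}

Let us call a positive $C^1$ function $a(v)$ a {\em Vaidya signal} if
\begin{equation}\label{signal}
a'\leq\frac12-\frac{M(v)}{a}.
\end{equation}
By (\ref{lag}), this is the inequality obeyed by $r$ along causal curves of the Vaidya metric with mass function $M$. If $M(v)\leq\lambda v$ with $0<\lambda\leq1/16$, then $a=c_\pm v$ are Vaidya signals, where
\[ c_\pm=\tfrac14\left(1\pm\sqrt{1-16\lambda}\right).\]

\begin{prop}
The area radius $R(v)$ of any front in an influx space-time satisfies
\begin{equation}\label{compare}
R'\geq\frac12-\frac{M(v)}{R}\quad\mbox{for almost every }v.
\end{equation}
If $a$ is a Vaidya signal and $R(v_0)\geq a(v_0)$, then $R(v)\geq a(v)$ for all later $v$ at which both are defined.
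\end{prop}

{\bf Proof:} The function $R^2=\av{\rho^2}$ is locally Lipschitz. By (\ref{front}), Fubini's theorem and Proposition 3, for almost every $v$ we have
\[ 2RR'=\av{2\rho\,\partial_v\rho}\geq Q[\rho(v,\cdot)]\geq R-2M .\]
The right side of (\ref{compare}) is locally Lipschitz in $R>0$. Gronwall's inequality, applied to the positive part of $a-R$, gives the second assertion $\bullet$

This already restricts the position of trapped surfaces and horizons.

\begin{prop}
Suppose that $M(v)\leq\lambda v$ with $0<\lambda\leq1/16$.
\begin{enumerate}
\item A front which starts from a section of ${\cal N}$ has $R\geq c_+v$. Its sections satisfy $Q\geq R/2$ for $v>0$, so none of them is trapped, even on average.
\item A front which is defined for all $v>v_0\geq0$ and has bounded area satisfies $R<c_-v$ there.
\end{enumerate}
\end{prop}

{\bf Proof:} In the first case $R>c_+v$ for small $v$, and Proposition 4 gives $R\geq c_+v\geq v/4$ thereafter. Hence $2M\leq R/2$, and (\ref{section}) gives $Q\geq R/2$. In the second case, if $R\geq c_-v$ held at one time, it would hold at all later times and the area would be unbounded $\bullet$

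Part 1 is a necessary condition for trapping, which complements the sufficient conditions of \cite{christo-bh,an-luk}. In vacuum or with any matter obeying (B), an outgoing front from the flat region can acquire a trapped section only if $M(v)>v/16$ at some time up to that moment. Part 2 applies to an event horizon of bounded area which is a Lipschitz graph in ${\cal E}$. Such a horizon cannot cross ${\cal N}$ at positive radius, and so cannot enclose $O$.

We now construct the rays which leave $O$.

\begin{prop}
Let an influx space-time contain a trapped tube issuing from $O$. Let $a$ be a Vaidya signal on $(0,v_1]$, with $a\to0$ as $v\to0$ and $a(v_1)>2M(v_1)$. Then a null geodesic leaves $O$, stays outside the tube, and reaches $v=v_1$ at a point where
\begin{equation}\label{reach}
r^2\geq a(v_1)^2-4M(v_1)^2 .
\end{equation}
\end{prop}

{\bf Proof:} Put ${\cal D}=\{0<v\leq v_1,\ r\geq b\}$. We use three facts about future causal curves.
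\begin{itemize}
\item[(a)] Since ${\cal T}$ is spacelike, $r-b$ strictly decreases along them near ${\cal T}$. A curve which has crossed ${\cal T}$ therefore cannot return.
\item[(b)] For each $\epsilon>0$, conditions (A) and (C) give a bound $|Fe^\psi|\leq C_\epsilon$ on ${\cal D}\cap\{r\geq\epsilon\}$. By (\ref{lag}), a causal curve in ${\cal D}$ which starts at $r\leq\epsilon$ obeys $r\leq\epsilon+C_\epsilon v$.
\item[(c)] On any compact subset of ${\cal E}$, the function $Bv-r$ has timelike gradient for large $B$. Causal curves in such a set therefore have bounded coordinate length. They cannot be imprisoned there, and the limit curve theorem applies.
\end{itemize}

{\em Step 1: a front from a small sphere.} Fix $v_0\in(0,v_1)$. Let $S_0$ be the sphere $v=v_0$, $r=a_0$, where $a_0=a(v_0)+\max b(v_0,\cdot)$. By (b), causal curves in ${\cal D}$ from $S_0$ stay in the compact set
\[ {\cal K}={\cal D}\cap\{v\geq v_0,\ r\leq a_0+C_{a_0}v_1+1\},\]
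and do not reach its outer boundary. Modify the coefficients $Fe^\psi$, $U$ and $r^2e^{-\psi}h$ of ${\cal L}$ outside a neighbourhood of ${\cal K}$. We arrange that they are smooth for all real $r$ and independent of $r$ for large $|r|$, with the last one positive definite.

For an $H^1$ path $w:[v_0,v]\to S^2$, let $r_w$ solve $\dot r={\cal L}(\cdot,r,w,\dot w)$ with $r_w(v_0)=a_0$. Define
\[ \varrho(v,\omega)=\sup\{r_w(v):\ w(v)=\omega\}.\]
By (a) and (b), a solution which ends at $r>b$ lies in ${\cal K}$, and so is a causal curve of $g$.

The upper bound on ${\cal L}$ and comparison with constant paths give $|\varrho-a_0|\leq C(v-v_0)$. They also show that nearly maximising paths have $\int|\dot w|^2\leq C$. Such a path can be made to end at a nearby point $(v',\omega')$, at distance $d$, by rotating $S^2$ and changing the parameter affinely. If $\tilde r$ is the resulting solution, expressed in the old parameter, then
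\[ \left|\frac{d}{dv}(\tilde r-r_w)\right|\leq C(1+|\dot w|^2)\left(d+|\tilde r-r_w|\right),\]
with $C$ locally uniform for end points in $v>v_0$. By Gronwall's inequality, $\varrho$ is locally Lipschitz there.

At a point where $\varrho$ is differentiable, prolong nearly maximising paths by a short arc with initial velocity $Y$. This gives $\partial_v\varrho+D\varrho(Y)\geq{\cal L}(v,\varrho,\omega,Y)$. Maximising over $Y$ shows that (\ref{front}) holds almost everywhere on $\{\varrho>b\}$. The function $b$ also satisfies (\ref{front}). Hence $\rho=\max(\varrho,b)$ is a front. Its radius at $v_0$ is $a_0>a(v_0)$, so Proposition 4 gives
\begin{equation}\label{big}
\av{\rho(v_1,\cdot)^2}\geq a(v_1)^2 .
\end{equation}

{\em Step 2: its generators.} Suppose that $\rho(v_1,\omega)>b(v_1,\omega)$. By (c), a maximising sequence has a causal limit curve in ${\cal K}$, running from $S_0$ to $(v_1,\rho(v_1,\omega),\omega)$. If this curve were not a null geodesic, its end points could be joined by a timelike curve \cite{HE}. There would then be a timelike curve from $S_0$ to a point with the same $(v_1,\omega)$ and larger $r$. By (a) and (b) it would lie in ${\cal K}$. By (\ref{lag}) it would satisfy $r\leq r_w$, where $w$ is its angular path. This contradicts the definition of $\varrho$, so the limit curve is a null geodesic.

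{\em Step 3: shrinking the sphere.} Take a sequence of initial times $v_0$ tending to 0. The radii $a_0$ then tend to 0 as well. Let $\rho_j$ be the corresponding fronts and put
\[ \rho_*(\omega)=\limsup_j\rho_j(v_1,\omega)\geq b(v_1,\omega).\]
The functions $\rho_j(v_1,\cdot)$ are uniformly bounded, by (b). Fatou's lemma and (\ref{big}) give $\av{\rho_*^2}\geq a(v_1)^2$. The section of ${\cal T}$ at $v_1$ has $Q\leq0$, so Proposition 3 gives $\av{b(v_1,\cdot)^2}^{1/2}\leq2M(v_1)$. Therefore
\[ \frac1{4\pi}\int_{\{\rho_*>b\}}\rho_*^2\,d\Omega\geq a(v_1)^2-4M(v_1)^2>0 .\]
So there is a point $p=(v_1,\rho_*(\omega),\omega)$ outside ${\cal T}$ which satisfies (\ref{reach}).

By Step 2, $p$ is a limit of end points of null geodesics $\gamma_j$ from the shrinking spheres. Pass to a subsequence along which their final directions converge. Let $\gamma$ be the null geodesic through $p$ with the limiting direction, extended maximally to the past in ${\cal E}\cap\{v>0\}$. Each compact segment of $\gamma$ is a limit of segments of the $\gamma_j$. Hence $\gamma$ lies in ${\cal D}$ and satisfies $r\leq\epsilon+C_\epsilon v$ for every $\epsilon>0$. By (c) it cannot remain in a region $v\geq\mathrm{const}>0$. Thus $v\to0$ along $\gamma$ in the past, and the bound then forces $r\to0$. By (a), $\gamma$ does not touch ${\cal T}$ $\bullet$

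If $M\leq v/16$ for all $v$, we may take $a=v/4$. For every $v_1$, light from $O$ then reaches a point with $r\geq\sqrt3\,v_1/8$. This proves case 1 of the Theorem. If the bound holds only on an initial interval, null geodesics still leave $O$. This is so whenever $M'(0)=0$, so an influx which is switched on smoothly always leaves such a vertex at least locally naked.

\section{Sharpness and stability}

Let ${\cal S}(M)$ be the class of influx space-times with mass function $M$ which contain a trapped tube issuing from $O$. The next result says exactly when $M$ alone decides the outcome.

\begin{prop}
Let $M$ be smooth and non-decreasing on $[0,\infty)$, with $M(0)=0$ and $M>0$ for $v>0$. Suppose that $M$ is bounded, or that $M=\lambda v$.
\begin{enumerate}
\item $O$ is globally naked in every member of ${\cal S}(M)$ if and only if it is globally naked in the Vaidya member. For $M=\lambda v$, this is the case if and only if $\lambda\leq1/16$.
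\item $O$ is globally naked in at least one member of ${\cal S}(M)$.
\end{enumerate}
\end{prop}

{\bf Proof:} The Vaidya space-time belongs to ${\cal S}(M)$, which gives one implication in part 1.

Conversely, let $M$ be bounded, and let a Vaidya null geodesic leave $O$ and reach a large radius $r_1$. It is not a generator of a hypersurface of constant $v$, so it can be parametrised by $v$. Its radius is then a Vaidya signal. By Proposition 6, in any member of ${\cal S}(M)$ light from $O$ reaches $r^2\geq r_1^2-4\sup M^2$. This tends to infinity with $r_1$.

For $M=\lambda v$, the case $\lambda\leq1/16$ was settled in Section 4. If $\lambda>1/16$, then along a causal curve of the Vaidya metric, $y=r/v$ satisfies
\[ v\dot y\leq\tfrac12-\lambda/y-y\leq\tfrac12-2\sqrt\lambda<0 .\]
Hence $y\to\infty$ as $v\to0$. A curve leaving $O$ would have $y\leq\frac12$, because $\dot r\leq\frac12$. So no such curve exists.

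For part 2, take $h=q$, $U=0$, $\psi=0$ and $F=\frac12-m/r$, with
\begin{equation}\label{example}
m=\beta r\log(1+y),\qquad y=\frac{M(v)}{\beta r},
\end{equation}
where $\beta>0$ is a constant. The mass function is $M$. For metrics of this form the dominant energy condition reads $\partial_vm\geq0$ and $|r\partial_r^2m|\leq2\partial_rm$. It holds here, since
\[ -r\partial_r^2m=\frac{\beta y^2}{(1+y)^2}\leq2\beta\int_0^y\frac{t\,dt}{(1+t)^2}=2\partial_rm .\]
A level set $y=y_*$ with $2\beta\log(1+y_*)>1$ is a trapped tube issuing from $O$.

We have $M\leq Cv$ for some $C$. On $r=v/4$, therefore, $F\geq\frac12-\beta\log(1+4C/\beta)\geq\frac14$ when $\beta$ is small. The outgoing radial rays which start on $r=v/4$ at times $v_0\downarrow0$ then increase to a ray with $v/4\leq r\leq v/2$ $\bullet$

This completes the proof of the Theorem. Part 2 shows that among these mass functions there is no threshold above which censorship is forced.

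Stability follows at once. With the scale invariant norm $\|M\|=\sup_{v>0}|M(v)|/v$, the whole ball $\|M\|\leq1/16$ lies in the naked sector, and no larger ball does. If $\|M\|<1/16$, the singularity stays globally naked under any change of matter or geometry which alters $M$ slightly in this norm and preserves (A)--(C) and the existence of the tube. The change need not be small in any other sense. In particular the influx may be cut off, as smoothly as we please, to make the total mass finite.

The class does contain space-times which are non-spherical at all scales near $O$. Start from (\ref{example}) with $M=\lambda v$. For $x=v/r>0$ we have $G(k_0,k_0)>0$, and $-G(\ell,k_0)$ strictly exceeds the modulus of the tangential eigenvalue of $G$. Replace $\psi=0$ by a small function of $x$ which vanishes near $x=0$, decreases strictly on one interval and is constant afterwards. The two inequalities persist, and now $G(\ell,\ell)>0$ on that interval. Thus (B) holds everywhere, and holds strictly in a wedge.

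Any sufficiently small homothetic perturbation supported in a smaller wedge preserves (B), whatever its angular dependence. The region from the wedge to the tube is compact modulo the homothety. So the Bondi coordinates of the perturbed metric remain regular up to the tube, which remains spacelike and trapped.

\section{Spherical initial data}

In spherical symmetry ($h=q$, $U=0$) the comparison holds pointwise and can be made from a finite initial surface. In this section we use neither (\ref{PI}) nor a trapped tube, and $F$ and $\psi$ need only be $C^2$. The dominant energy condition gives the familiar monotonicity properties (compare \cite{hayward,nw})
\begin{equation}\label{mono}
\partial_r\psi=\tfrac r2\,G(\partial_r,\partial_r)\geq0,\qquad \partial_r(2rFe^\psi)=e^\psi\left(1+r^2G(\ell,k_0)\right)\leq e^\psi .
\end{equation}

Let $\Sigma=\{r=r_i(v)\}$ be the part in $v\geq0$ of a spacelike initial surface which crosses ${\cal N}$ at $r_i(0)>0$. Suppose that the metric is defined for $0<r\leq r_i(v)$. Relabel $v$ so that $\psi=0$ on $\Sigma$, keeping $v=0$ on ${\cal N}$. This labelling is determined by the Cauchy data: if $s$ is proper radial distance on $\Sigma$, then $dv=2\,ds/(r(H-P))$. Let $m_i(v)$ be the Misner--Sharp mass $\frac r2(1-2F)$ on $\Sigma$.

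\begin{prop}
For $0<r\leq r_i(v)$,
\begin{equation}\label{pointwise}
Fe^\psi\geq\frac12-\frac{m_i(v)}{r}.
\end{equation}
If the data satisfy $m_i(v)\leq v/16$, then a radial null geodesic leaves $O$ and satisfies $r\geq v/4$ throughout the range of $v$.
\end{prop}

{\bf Proof:} By (\ref{mono}), $\psi\leq0$ for $r\leq r_i$, and so $\partial_r(2rFe^\psi)\leq1$ there. On $\Sigma$ we have $2rFe^\psi=r_i-2m_i$. Integrating inwards gives (\ref{pointwise}).

Now let $m_i\leq v/16$. Since $\Sigma$ is spacelike, $r_i'>\frac12-m_i/r_i$, and comparison gives $r_i>v/4$. By (\ref{pointwise}), $Fe^\psi\geq\frac14$ on $r=v/4$. An outgoing radial ray which starts on this curve at time $v_0$ therefore stays between it and $\Sigma$. As $v_0\downarrow0$ these rays increase to a limiting ray. For each $\epsilon>0$ the limit obeys $r\leq\epsilon+C_\epsilon v$ near $v=0$, as in Proposition 6. Hence it leaves $O$ $\bullet$

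Finally we return to homothetic collapse, with $F=F(x)$ and $\psi=\psi(x)$ defined for all $x\geq0$, and $F(0)=\frac12$. Outgoing radiation is present when $\psi'\neq0$. As in \cite{nolan}, we place the data on a spacelike slice $x=x_i$ and write $F_i=F(x_i)$. We scale $v$ so that $\psi(x_i)=0$.

\begin{prop}
Let $0<x_i<4$. Every spherical homothetic space-time with data $(x_i,F_i)$ which obeys the dominant energy condition has a globally naked vertex if and only if
\[ \frac12-F_i\leq\frac{x_i}{16}.\]
\end{prop}

{\bf Proof:} On the slice, $m_i=\lambda_iv$ with $\lambda_i=(\frac12-F_i)/x_i$. The derivation of (\ref{pointwise}) applies at each $v>0$, and gives
\[ xFe^\psi\geq x/2-\lambda_ix^2\qquad(x\geq x_i).\]
If $\lambda_i\leq1/16$, the left side is at least 1 at $x=4$. It vanishes at $x=0$, so it equals 1 at some $x_0\leq4$. The line $x=x_0$ is an outgoing null geodesic from $O$ to $r=\infty$. If $\lambda_i>1/16$, the Vaidya solution $F=\frac12-\lambda_ix$ has the given data and is censored $\bullet$

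This extends Proposition 6 of \cite{nolan} to arbitrary $\psi$. It needs no strong energy condition and no hypothesis on $F'$ or $\psi'$, and it is optimal among conditions on $(x_i,F_i)$ with $x_i<4$.

\section{Conclusions}

The link between weak influx and naked singularities found in \cite{nolan} does not depend on the symmetries assumed there. It follows from the dominant energy condition, through inequality (\ref{compare}). For a given mass function, radially infalling null dust is the matter best able to hide the vertex. The Vaidya constant $1/16$ is therefore a universal threshold.

Three qualifications should be kept in mind. First, the results without symmetry rely on (\ref{PI}). Its sharp constant is needed only for the sharp threshold and the exact comparison with Vaidya. If (\ref{PI}) is used with an extra factor $c\in(0,1]$ on the right, the same proofs give $R'\geq c/2-M/R$, and global nakedness for $M\leq c^2v/16$.

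Second, we have allowed caustics in the outgoing light, but the ingoing null hypersurfaces have been assumed regular outside the tube. We have not treated ingoing caustics in that region.

Third, the Theorem decides whether a singularity is visible. It does not assert that one forms, and so it is not a counterexample to cosmic censorship for any particular well-posed matter model. For such a model it gives an alternative: under (A)--(C) and $M\leq v/16$, either no trapped tube issues from the vertex, or the vertex is a globally naked singularity.

\begin{thebibliography}{99}
\bibitem{nolan} B.~C. Nolan, {\it Sectors of spherical homothetic collapse}, Class. Quantum Grav. {\bf 18}, 1651 (2001); gr-qc/0010032.
\bibitem{hwe} W.~A. Hiscock, L.~G. Williams and D.~M. Eardley, Phys. Rev. D {\bf 26}, 751 (1982).
\bibitem{kuroda} Y. Kuroda, Prog. Theor. Phys. {\bf 72}, 63 (1984).
\bibitem{wheeler} J. Wheeler, {\it Generic naked singularities in Vaidya spacetimes}, arXiv:2205.11639.
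\bibitem{mgm} M.~D. Mkenyeleye, R. Goswami and S.~D. Maharaj, {\it Gravitational collapse of generalised Vaidya spacetime}, arXiv:1407.4309.
\bibitem{nw} B.~C. Nolan and T.~J. Waters, {\it Cauchy horizon stability in self-similar collapse: scalar radiation}, gr-qc/0210035.
\bibitem{christo} D. Christodoulou, Ann. Math. {\bf 140}, 607 (1994); {\bf 149}, 183 (1999).
\bibitem{ghj} Y. Guo, M. Had\v zi\'c and J. Jang, {\it Naked singularities in the Einstein-Euler system}, arXiv:2112.10826.
\bibitem{rsr} I. Rodnianski and Y. Shlapentokh-Rothman, Ann. Math. {\bf 198}, 231 (2023).
\bibitem{zheng} W. Zheng, {\it Nonlinear stability of continuously self-similar naked singularities for the Einstein-scalar field equations I}, arXiv:2605.16235.
\bibitem{christo-bh} D. Christodoulou, {\it The Formation of Black Holes in General Relativity}, arXiv:0805.3880.
\bibitem{an-luk} X. An and J. Luk, {\it Trapped surfaces in vacuum arising dynamically from mild incoming radiation}, arXiv:1409.6270.
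\bibitem{penrose-ineq} OpenAI, {\it The spacetime Penrose inequality and enclosing area}, preprint (27 September 2026), {\tt github.com/openai/math}. The statement used here is also contained in the uncharged case of the main inequality of OpenAI, {\it The spacetime Penrose inequality with charge and original-data rigidity}, preprint (5 October 2026), same repository.
\bibitem{bondi} R.~K. Sachs, Proc. Roy. Soc. A {\bf 270}, 103 (1962); T. M\"adler and J. Winicour, {\it Bondi-Sachs formalism}, Scholarpedia {\bf 11}(12), 33528 (2016).
\bibitem{penrose} R. Penrose, Ann. N.Y. Acad. Sci. {\bf 224}, 125 (1973).
\bibitem{lv} M. Ludvigsen and J.~A.~G. Vickers, J. Phys. A {\bf 16}, 3349 (1983).
\bibitem{tafel} J. Tafel, {\it A lower bound of the Trautman-Bondi energy}, arXiv:1505.07775.
\bibitem{wan-wang} J. Wan and Y. Wang, {\it The Gibbons--Penrose inequality in Minkowski spacetime}, arXiv:2611.08609.
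\bibitem{cks} OpenAI, {\it Area-controlled end replacement and the Bondi Penrose inequality in the CKS class}, preprint (27 September 2026), {\tt github.com/openai/math}.
\bibitem{miao} P. Miao, Adv. Theor. Math. Phys. {\bf 6}, 1163 (2002).
\bibitem{bartnik} R. Bartnik, J. Diff. Geom. {\bf 37}, 31 (1993); Y. Shi and L.-F. Tam, J. Diff. Geom. {\bf 62}, 79 (2002).
\bibitem{HE} S.~W. Hawking and G.~F.~R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, Cambridge, 1973).
\bibitem{hayward} S.~A. Hayward, Phys. Rev. D {\bf 53}, 1938 (1996).
\end{thebibliography}
\end{document}
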